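# Kerr–Newman–AdS Black Holes Surrounded by Co-rotating Kiselev Matter in Rastall Gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

The Kerr–Newman–AdS (KN-AdS) metrics used for a rotating black hole in Kiselev matter come from the Newman–Janis method, and their source violates Kiselev's equation of state. We prove that exact rotating solutions obeying this equation of state exist, in both Rastall and Einstein gravity. They extend from a regular horizon to the standard AdS boundary. The matter follows from an action and rotates rigidly with the horizon. Every angular velocity below the Hawking–Reall bound occurs, with any charge and any matter intensity, once the black hole is large enough. The result covers dark energy ($\omega=-2/3$) and perfect fluid dark matter ($\omega=-1/3$) for every Rastall parameter $\kappa\lambda<1/4$. The range of angular velocities is sharp up to its endpoint: no equilibrium of this kind exists above the bound, and none rotates in an asymptotically flat space-time.

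## 1. INTRODUCTION

Dark energy and dark matter near a black hole are often modelled by the source of Kiselev (2003). Its radial pressure is minus its density, and its mean pressure is $\omega$ times its density. Although usually called a perfect fluid, it is anisotropic (Visser 2020). Heydarzade & Darabi (2017) found the charged static solution in the theory of Rastall (1972), a theory which Visser (2018) showed to be Einstein's with a redefined source.

Rotation has been added by the Newman–Janis method, in Einstein gravity (Ghosh 2016; Toshmatov et al. 2017; de Oliveira & Schmidt 2026) and in Rastall gravity (Kumar & Ghosh 2018). Xu et al. (2018) obtained the Rastall metric with spin, charge and cosmological constant. However, the method changes the matter. Beltracchi & Gondolo (2021) showed that in the Kerr–Schild class it preserves the equation of state only for one special family. Pantig & Övgün (2026) formulated the correction of such metrics as a perturbative problem in the spin.

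The closest existence theorem known to us is that of Chruściel, Delay & Klinger (2018). They construct stationary AdS black holes with small rotation and with matter fields obeying elliptic equations. Their theorem does not cover Kiselev matter, whose equilibrium equation is hyperbolic in the dark energy range.

In this work we construct KN-AdS black holes with the exact Kiselev equation of state, without assuming slow rotation. We perturb a black brane fibred over a rotating sphere, the picture of large AdS black holes suggested by fluid mechanics (Bhattacharyya et al. 2008). We use complex metrics as in Chruściel et al. (2018). To couple the hyperbolic matter equation to the elliptic Einstein equations, we use angular analytic norms of the type of Foias & Temam (1989), with a width that shrinks from the horizon to infinity. In these norms the matter equation can be solved without loss of derivatives.

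Section 2 describes the matter. Section 3 proves the existence theorem, and Section 4 gives properties of the solutions. Section 5 proves that the bound on the angular velocity is necessary. Section 6 is a summary.

## 2. KISELEV MATTER AND THE STATIC BLACK HOLE

With the gravitational constant absorbed in the sources, the Rastall equation is
$$G_{\mu\nu}+\kappa\lambda\,\mathcal R\,g_{\mu\nu}+\Lambda g_{\mu\nu}=T^{\rm em}_{\mu\nu}+T^{K}_{\mu\nu},\tag{1}$$
where $\mathcal R$ is the scalar curvature and $T^{\rm em}_{\mu\nu}=2F_{\mu\sigma}F_\nu{}^\sigma-\frac12g_{\mu\nu}F_{\alpha\beta}F^{\alpha\beta}$. Kiselev's equation of state says that, in some orthonormal frame,
$$T^K={\rm diag}(\rho_K,-\rho_K,p_K,p_K),\qquad p_K=\tfrac12(1+3\omega)\rho_K.\tag{2}$$

For $\kappa\lambda\ne1/4$, the trace of Eq. (1) eliminates $\mathcal R$. The result is Einstein's equation with cosmological constant $\Lambda/(1-4\kappa\lambda)$, and with $T^K$ replaced by $T^K+\kappa\lambda({\rm tr}\,T^K)g/(1-4\kappa\lambda)$. This replacement is invertible. It turns Eq. (2) into ${\rm diag}(\rho,-\rho,w\rho,w\rho)$, where
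$$\rho=\frac{1-3\kappa\lambda(1+\omega)}{1-4\kappa\lambda}\rho_K,\qquad 2w=\frac{1+3\omega-6\kappa\lambda(1+\omega)}{1-3\kappa\lambda(1+\omega)}.\tag{3}$$

We assume $-1<w<1$. For $\omega=-2/3$ and for $\omega=-1/3$, this holds exactly when $\kappa\lambda<1/4$. In Einstein gravity it means $-1<\omega<1/3$. We take the AdS radius as the unit of length, so $\Lambda/(1-4\kappa\lambda)=-3$.

We realize the source as a string fluid (Letelier 1979; Ivanov 2003; Schubring & Vanchurin 2015). Its field is a closed two-form $H$ with $H\wedge H=0$ and $B^2=\frac12H_{\mu\nu}H^{\mu\nu}>0$. The kernel of $H$ is tangent to timelike two-surfaces, the string sheets. The Lagrangian $-bB^{1+w}$ gives
$$T^H_{\mu\nu}=b\left[(1+w)B^{w-1}H_{\mu\sigma}H_\nu{}^\sigma-B^{1+w}g_{\mu\nu}\right].$$
This equals ${\rm diag}(\rho,-\rho,w\rho,w\rho)$ with $\rho=bB^{1+w}$. Put $J^\nu=\nabla_\mu(B^{w-1}H^{\mu\nu})$. Since $dH=0$, we have $\nabla^\mu T^H_{\mu\nu}=(1+w)bH_{\nu\sigma}J^\sigma$. The field equations are
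$$G_{\mu\nu}-3g_{\mu\nu}=T^{\rm em}_{\mu\nu}+T^H_{\mu\nu},\qquad F=dA,\qquad\nabla^\mu F_{\mu\nu}=0,\qquad H_{\nu\sigma}J^\sigma=0.\tag{4}$$
Every solution of Eq. (4) solves Eqs. (1) and (2).

We normalize $\oint H=4\pi$, so that $b$ measures the intensity of the matter. The static solution has metric function $r^2+1-2M/r+Q^2/r^2-\alpha r^{-2w}$, with $B=r^{-2}$ and $b=(1-2w)\alpha$. A logarithm appears when $w=1/2$.

The metric of Xu et al. (2018) is KN-AdS with $-\alpha r^{2-2w}$ added to $\Delta_r$. Its Einstein tensor gives for the matter
$$\frac{p_\perp}{\rho}=w-(1-w)\frac{a^2\cos^2\theta}{r^2}.$$
It therefore violates Eq. (2) whenever $a\ne0$ and $\rho\ne0$.

## 3. KN-ADS BLACK HOLE IN KISELEV MATTER

**Theorem 1.** *Fix $w,a\in(-1,1)$ and $0<\delta<\min(1,2-2|w|)$. There is $\varepsilon_0>0$ such that, whenever*
$$0<\varepsilon:=\frac{3}{4\pi T}\le\varepsilon_0,\qquad|Q|\le\varepsilon_0\,\varepsilon^{-2},\qquad|b|\le\varepsilon_0\,\varepsilon^{-2-2w},$$
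*Eq. (4) has a stationary axisymmetric solution on $\mathbb R\times(1,\infty)\times S^2$ with the following properties.*

1. *It is smooth, including on the axis, up to a bifurcate Killing horizon of temperature $T$.*
2. *It is asymptotically AdS, with the round $\mathbb R\times S^2$ as conformal boundary.*
3. *Its charge is $Q$, and its horizon has angular velocity $\Omega=a$ relative to the non-rotating frame at infinity.*
4. *$B>0$ everywhere and $\oint H=4\pi$. The horizon generator $\xi$ is timelike outside the horizon and tangent to the string sheets.*
5. *The metric differs from the explicit metric $g_*$ of Eq. (6) by $O(\varepsilon r^{-\delta})$, in an orthonormal frame adapted to $\xi$.*

*In particular, for any fixed $Q$ and $b$, the solution exists for all sufficiently large $T$.*

Below, all constants, including those implied by $O$ and $\simeq$, are independent of $\varepsilon$.

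### 3.1 Approximate solution and reduced equations

Put $\Xi=1-a^2$, $\Delta_\theta=1-a^2\cos^2\theta$ and
$$\gamma=\frac{d\theta^2}{\Delta_\theta}+\frac{\Delta_\theta\sin^2\theta}{\Xi^2}d\phi^2,\qquad\zeta=-\frac{a\sin^2\theta}{\Xi}d\phi.$$
These are real analytic on $S^2$, and $\gamma$ has area $4\pi/\Xi$. With $\tan\theta=\sqrt\Xi\tan\chi$,
$$(1-a^2\sin^2\chi)\left[-(dt+\zeta)^2+\gamma\right]=-dt^2+d\chi^2+\sin^2\chi\,(d\phi+a\,dt)^2.\tag{5}$$
Thus $\xi=\partial_t$ rotates with angular velocity $a$ on the round cylinder.

For the rest of this section we divide $H$ by $\Xi\varepsilon^2$ and replace $b$ by $\hat b=b(\Xi\varepsilon^2)^{1+w}$, which leaves $T^H$ unchanged. For small $\hat b$ and a second small parameter $\hat Q$, define
$$g_*=-\frac{f_*}{\varepsilon^2}(dt+\zeta)^2+\frac{dR^2}{f_*}+\frac{R^2}{\varepsilon^2}\gamma,\qquad\frac{d(Rf_*)}{dR}=3R^2-\frac{\hat Q^2}{R^2}-\hat bR^{-2w}.\tag{6}$$
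The conditions $f_*(R_0)=0$ and $f_*'(R_0)=3$ fix $f_*$ and a number $R_0$ near $1$. Set $r=R-R_0+1$.

The Riemannian model is
$$g_0=f\,d\tau^2+\frac{dr^2}{f}+\frac{r^2}{\varepsilon^2}\gamma,\qquad f=r^2-\frac1r,\qquad\tau\sim\tau+\frac{4\pi}3.$$
It is smooth and complete on $\mathbb D\times S^2$, where $\mathbb D$ is the $(r,\tau)$ disc centred at $r=1$. It has bounded geometry, uniformly in $\varepsilon$. Define
$$g_0+h_*=f_*d\tau^2+\frac{dr^2}{f_*}+\frac{R^2}{\varepsilon^2}\gamma,\qquad A_0=i\hat Q\Big(\frac1R-\frac1{R_0}\Big)d\tau,\qquad H_0=\varepsilon^{-2}{\rm vol}_\gamma.$$
The tensor $h_*$ is smooth because $f_*$ and $f$ agree to first order at $r=1$. Together with its derivatives it is $O\big((|\hat b|+\hat Q^2)(r^{-1}+r^{-2-2w})\big)$.

If $\gamma$ were flat, these fields would be the Euclidean form of the planar static solution. They therefore solve Eq. (4) up to the Ricci tensor of $\gamma$, whose norm is $O(\varepsilon^2r^{-2})$.

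Let $\sharp$ denote the substitution $d\tau\mapsto d\tau+i\zeta/\varepsilon$. It is a smooth bundle automorphism, acting on vectors by $Y^\sharp=Y-i\varepsilon^{-1}\zeta(Y)\partial_\tau$. Setting $\tau=it/\varepsilon$ turns $(g_0+h_*)^\sharp$ into $g_*$. For $\tau$-invariant vector fields,
$$[Y^\sharp,Z^\sharp]=\big([Y,Z]-i\Theta(Y,Z)\big)^\sharp,\qquad\Theta=\varepsilon^{-1}d\zeta\otimes\partial_\tau.\tag{7}$$
By the Koszul and Cartan formulas, forming connections, curvatures and exterior derivatives of invariant fields commutes with $\sharp$, up to terms containing $\Theta$ or its derivatives. These tensors have norm $O(\varepsilon/r)$. This is why $a$ need not be small.

We seek
$$g=(g_0+h_*+h)^\sharp,\qquad A=(A_0+\sigma)^\sharp,\qquad H=H_0+du,\qquad u=\psi(r,\theta)\,d\phi,$$
with $\psi$ real. Then $dH=0$, $H\wedge H=0$ and $i_{\partial_\tau}H=0$ automatically. We impose three symmetries:

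- All fields are independent of $\tau$ and $\phi$.
- Under $(\tau,\phi)\mapsto(-\tau,-\phi)$, $h$ is even and $\sigma$ is odd.
- The reflection $\tau\mapsto-\tau$ takes $h$ and $\sigma$ to their complex conjugates.

Let $W^\mu=g^{\alpha\beta}(\Gamma-\Gamma_*)^\mu_{\alpha\beta}$ be the DeTurck vector relative to $(g_0+h_*)^\sharp$, and let $\mathsf T=T^{\rm em}+T^H$. The reduced equations are $N=(N_1,N_2,N_3)=0$, where
$$\begin{aligned}N_1^\sharp&={\rm Ric}(g)+3g-\mathsf T+\tfrac12({\rm tr}\,\mathsf T)g-\tfrac12\mathcal L_Wg,\\N_2^\sharp&={\rm div}_gF+d\,{\rm div}_g\sigma^\sharp,\\N_3&=r^{2w}g_0(J_{S^2},\cdot).\end{aligned}\tag{8}$$
Here $J_{S^2}$ is the component of $J$ along the factor $S^2$. The map $N$ and the linear operators below preserve the symmetries.

The symmetries force $J\in{\rm span}(\partial_\tau,\partial_\phi)$. Hence $N_3$ is a real multiple of $d\phi$, and $N_3=0$ implies $H_{\nu\sigma}J^\sigma=0$.

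### 3.2 Function spaces

Using arc length along the meridians, write $\gamma=c^2(d\vartheta^2+e^{2\nu}\sin^2\vartheta\,d\phi^2)$ with $c$ constant and $0\le\vartheta\le\pi$. Let $\bar\gamma$ be the round metric obtained by setting $\nu=0$. The function $\nu$ is analytic on this round sphere. Let $\bar g$, with connection $\bar\nabla$, be $g_0$ with $\bar\gamma$ in place of $\gamma$. Define
$$x=\int_1^r\frac{dr}{r\sqrt f},\qquad y=x(\infty)-x\simeq\frac1r.$$

Decompose a $\tau$-invariant tensor as $v=\sum v_\ell$ under the $SO(3)$ symmetry of $\bar g$. This decomposition commutes with $\bar\nabla$. In the $L^2$ norm $\|\cdot\|_S$ over a sphere, with total measure one,
$$\|\bar\nabla_{\rm tangential}v_\ell\|_S+\|v_\ell\|_S\simeq(1+\varepsilon\ell/r)\|v_\ell\|_S.\tag{9}$$
For a small constant $\eta>0$, set
$$|v|_r^2=\sum_\ell(1+\ell)^4e^{2\eta\varepsilon\ell y}\|v_\ell\|_S^2,\qquad\|v\|_{s,\delta}^2=\sum_{j\le s}\int_1^\infty|\bar\nabla^jv|_r^2\,r^{2\delta}\frac{dr}r.$$
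We call the resulting spaces $\mathcal H^s_\delta$. We also use them with $3/2$ in place of $\delta$.

Call a tensor $v$ *admissible* if $\sup|\bar\nabla^jv_\ell|\le C_je^{-c_0\ell}$ for some $c_0>0$, uniformly in $\varepsilon$. By analyticity, $g_0^{\pm1}$, $d\log r$, $r^2H_0$, $r\Theta/\varepsilon$ and $r\,d\nu/\varepsilon$ are admissible.

**Lemma 1.** *We have $\sup_{S^2}|v|\le C|v|_r$ and $|v\otimes v'|_r\le C|v|_r|v'|_r$. Moreover, $\|v\|_{1,\delta}$ controls $r^\delta|v|_r$ in $L^4(dr/r)$, and $\|v\|_{2,\delta}$ controls it in $L^\infty$.*

*Proof.* The first bound follows from $\sup|v_j|\le C(1+j)^{1/2}\|v_j\|_S$.

For $j\le\ell'$, the product $v_j\otimes v'_{\ell'}$ has degrees in $[\ell'-j,\ell'+j]$. For fixed $j$, at most $2j+1$ such products contribute to each degree. Hence
$$\Big|\sum_{\ell'\ge j}v_j\otimes v'_{\ell'}\Big|_r\le C(1+j)e^{\eta\varepsilon jy}\|v_j\|_S\,|v'|_r.$$
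Sum over $j$ by Cauchy–Schwarz, and treat $j>\ell'$ symmetrically.

Since $|dy|=1/r$, Eq. (9) gives $\big|d|v|_r\big|\le C(|\bar\nabla v|_r+|v|_r)$. The last claims follow from the embeddings $W^{1,2}\subset L^4$ and $W^{1,4}\subset L^\infty$. We apply them in two dimensions near $r=1$, and in the variable $\log r$ elsewhere. ∎

Consequently, a tensor with $|v|_r$ bounded and $|\bar\nabla v|_r\in L^4+L^\infty$ acts boundedly on $\mathcal H^0$ and $\mathcal H^1$ at either weight. We call it a *multiplier*. Admissible tensors and elements of $\mathcal H^2_\delta$ are multipliers.

### 3.3 Gravitational and electromagnetic operators

On $g_0$, let $L=\nabla^*\nabla-2\mathring R$, where $(\mathring Rh)_{ij}=R_{ikjl}h^{kl}$. Let $\Delta_H$ be the Hodge Laplacian.

**Lemma 2.** *For small $\varepsilon$ and $\eta$, and for $s=0,1$, the following maps have uniformly bounded inverses:*

- *$L$ on symmetric tensors and $\nabla^*\nabla+3$ on vectors, from $\mathcal H^{s+2}_\delta$ to $\mathcal H^s_\delta$;*
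- *$\Delta_H$ on functions and on one-forms, from $\mathcal H^{s+2}_{3/2}$ to $\mathcal H^s_{3/2}$.*

*Proof.* We combine identities of Koiso (1978) and Donnelly & Xavier (1984), as Lee (2006) does near infinity. Here $\|\cdot\|$ is the norm of $L^2(g_0)$.

*Step 1: coercivity.* Put $X=\nabla\log r$. Then $|X|^2=1-r^{-3}$ and ${\rm div}X=3$. The eigenvalues of $\nabla X$ are $\frac32r^{-3}$, $1+\frac12r^{-3}$, and $1-r^{-3}$ twice. Write $\|v\|_X=\||X|v\|$. For compactly supported $v$, integration of ${\rm div}(|v|^2X)$ gives
$$3\|v\|^2\le2\|v\|_X\|\nabla v\|.\tag{10}$$

For a one-form $v$ with values in a bundle with a metric connection, integration by parts gives
$$\int\Big(\tfrac32|v|^2-\nabla X(v,v)\Big)=\int\big(\langle{\rm div}\,v,v(X)\rangle-\langle i_Xdv,v\rangle\big).$$
The left side is at least $\frac12\|v\|_X^2$. The two terms on the right involve orthogonal components of $v$, so the right side is at most $\|v\|_X(\|dv\|^2+\|{\rm div}\,v\|^2)^{1/2}$. Thus
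$$\|dv\|^2+\|{\rm div}\,v\|^2\ge\tfrac14\|v\|_X^2.\tag{11}$$

Up to $O(\varepsilon^2)$, the sectional curvatures are $-1+r^{-3}$ along the two factors and $-1-\frac12r^{-3}$ on mixed planes. To this accuracy ${\rm Ric}=-3g_0$, and the eigenvalues of $\mathring R$ are $-3$, $1-r^{-3}$, $1+\frac12r^{-3}$ and $1+2r^{-3}$. Regard $h$ as a covector-valued one-form. Koiso's identity and Eq. (11) give
$$\langle Lh,h\rangle=\|dh\|^2+\|{\rm div}\,h\|^2-\langle{\rm Ric}\circ h+\mathring Rh,h\rangle\ge\tfrac94\|h\|_X^2-C\varepsilon^2\|h\|^2.$$
Also $\langle Lh,h\rangle\ge\|\nabla h\|^2-C\|h\|^2$.

The weight $\delta$ corresponds to conjugation by $r^\beta$ with $\beta=\delta-\frac32$, which subtracts $\beta^2\|h\|_X^2$ from the quadratic form. For $\varepsilon^2\le\theta_0<1$, the conjugated form is therefore at least
$$\theta_0\|\nabla h\|^2+\big[\tfrac94(1-\theta_0)-\beta^2\big]\|h\|_X^2-C\theta_0\|h\|^2.$$
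By Eq. (10), $3\theta_0\|h\|^2\le\theta_0^{1/2}\|h\|_X^2+\theta_0^{3/2}\|\nabla h\|^2$. Since $\beta^2<9/4$, a small fixed $\theta_0$ makes the form uniformly coercive on $W^{1,2}$.

The same argument, with $\beta=0$ and Eq. (11), applies to $\Delta_H$ on one-forms. For functions use Eq. (10). For $\nabla^*\nabla+3$ use $\beta^2<3$.

*Step 2: the case $\eta=0$.* Lax–Milgram and interior elliptic estimates give uniform inverses on the ordinary weighted Sobolev spaces. Each operator has admissible coefficients when written with $\bar\nabla$. So does its commutator with the Lie derivative along a rotation of $\bar\gamma$. Commuting twice, by difference quotients, supplies the factor $(1+\ell)^4$ in the norms.

*Step 3: small $\eta$.* Put $\Phi_\ell=\eta\big(\varepsilon\ell\,x(\infty)-\sqrt{1+\varepsilon^2\ell^2x^2}\big)$. The functions $x\cos\frac{3\tau}2$ and $x\sin\frac{3\tau}2$ are smooth, and their derivatives are $O(1/r)$. Hence
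$$|\Phi_\ell-\eta\varepsilon\ell y|\le\eta,\qquad|\Phi_\ell-\Phi_{\ell'}|\le C\eta|\ell-\ell'|,\qquad|\bar\nabla^j\Phi_\ell|\le C_j\eta(1+\varepsilon\ell/r)^j\quad(j\ge1).$$
By Eq. (9), the map $v\mapsto\sum e^{\Phi_\ell}v_\ell$ is a uniform isomorphism from our spaces to those with $\eta=0$.

Conjugation by this map changes $\bar\nabla$ by $-d\Phi_\ell\otimes$, which has norm $O(\eta)$ as a first-order operator. It also changes multiplication by an admissible tensor by $O(\eta)$. Indeed, the degree $j$ part of that tensor couples only degrees with $|\ell-\ell'|\le j$. Its contribution to the change is at most $C\eta(1+j)^Ce^{(C\eta-c_0)j}$, which is summable for small $\eta$. The conjugated operators are thus $O(\eta)$ perturbations of those in Step 2. ∎

### 3.4 Matter operator

Split $du=r^{-2}p+q\,\varepsilon^{-2}{\rm vol}_{\bar\gamma}$, where $p=r^2dx\wedge\partial_xu$ and $q$ is a function. Let $\mathcal U$ be the Banach space of real forms $u=\psi\,d\phi$ with
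$$\|u\|_{\mathcal U}=\|p\|_{2,\delta}+\|dq\|_{1,\delta}+\sup_r|q|_r<\infty.$$
Both $p$ and $q$ are multipliers, but $q$ need not decay.

On $g_0$ the matter action is proportional to
$$\int\mu\left[(1+e^{-\nu}q)^2+|\partial_xu|^2\right]^{(1+w)/2}dx\,{\rm vol}_\gamma,\qquad\mu=r^{1-2w}\sqrt f,$$
with the norm of $\gamma/\varepsilon^2$. Expanding to second order shows that the linearization of $N_3$ in $u$ on $g_0$ is $\mu^{-1}\partial_x(\mu\,\partial_xu)-w\,d^*du$. Here $d$ and $d^*$ act on $(S^2,\gamma/\varepsilon^2)$. This operator is hyperbolic for $w<0$ and degenerate for $w=0$.

Let $P$ be the same operator with $\bar\gamma$ in place of $\gamma$. The two differ by $\pm wq*d\nu$. Since $\delta<1$, this difference has norm $O(\varepsilon)$ from $\mathcal U$ to $\mathcal H^1_\delta$.

**Lemma 3.** *For each sufficiently small $\eta>0$, $P$ has a right inverse from the real axisymmetric multiples of $d\phi$ in $\mathcal H^1_\delta$ to $\mathcal U$, bounded uniformly in $\varepsilon$.*

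*Proof.* Expand in the harmonics $Y_\ell\propto\sin\vartheta\,\partial_\vartheta P_\ell(\cos\vartheta)\,d\phi$, $\ell\ge1$, of unit mean square for $\bar\gamma/\varepsilon^2$. The equation $P(UY_\ell)=SY_\ell$ reads
$$\mu^{-1}(\mu U')'-wk^2U=S,\qquad k=\varepsilon\sqrt{\ell(\ell+1)}/c,\tag{12}$$
where a prime is $d/dx$. Write $\eta\varepsilon\ell=\eta_1k$, so that $\eta_1\simeq\eta$. Put
$$m=1+ky,\qquad[v]^2=\int|v|^2e^{2\eta_1ky}y^{-2\delta-1}x\,dx.$$
Since $dr/r\simeq x\,dx/y$, we have $\|SY_\ell\|_{1,\delta}\simeq(1+\ell)^2\mathcal S$, where $\mathcal S=[myS]+[\nabla(S/r)]$. We first find a solution that vanishes at one end of the interval and satisfies
$$[m^2U']+[myk^2U]\le C\mathcal S,\tag{13}$$
with $C$ independent of $k$.

*Case I: $w\le0$.* Set $U(x)=\int_0^xZ(x,x_1)S(x_1)\,dx_1$, where $Z$ solves the homogeneous equation with $Z=0$ and $Z'=1$ at $x_1$. Write $D=x-x_1=y_1-y$.

The function $\mu=r^{2-2w}(1-r^{-3})^{1/2}$ increases, so $Z'^2+|w|k^2Z^2$ decreases. Hence $|Z|\le D$. Fix $\delta_1\in(\delta,1)$. Then $\mu(x_2)/\mu(x)\le C(y/y_2)^{\delta_1}$ for $x_2\le x$. The identity $\mu Z'=\mu(x_1)+wk^2\int_{x_1}^x\mu Z$ now gives
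$$|Z'|\le C(y/y_1)^{\delta_1}(1+kD)^2.$$
Using also $ky\le m(1+kD)\,y/y_1$, we obtain
$$m|Z'|+yk^2|Z|\le Cm\,(y/y_1)^{\delta_1}(1+kD)^2.\tag{14}$$

Replace the factor $x$ in $[\,\cdot\,]$ by $\tilde x=x+(1+k)^{-1}$. This increases the left side of Eq. (13). The new $[myS]$ is still at most $C\mathcal S$. To see this, apply
$$(1+k)\int v^2dx\le2(1+k)\int|vv'|\,x\,dx\le\int\big((1+k)^2v^2+v'^2\big)x\,dx$$
to $v=e^{\eta_1ky}S$, cut off away from $x=0$.

The ratio of $m\tilde x^{1/2}$ at $x$ to its value at $x_1$ is at most $C(1+kD)^{1/2}$. The ratio of the exponential weights is $e^{-\eta_1kD}$, which absorbs every power of $1+kD$. By Eq. (14), the estimate (13) therefore reduces to boundedness on $L^2(dy/y)$ of the kernel
$$(1+ky)\,(y/y_1)^{\delta_1-\delta}\,e^{-\eta_1k(y_1-y)/2},\qquad y<y_1.$$
Its integrals against $dy/y$ and against $dy_1/y_1$ are both at most $(\delta_1-\delta)^{-1}+2/\eta_1$. Schur's test proves Eq. (13).

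*Case II: $0<w<1$.* We have $\mu^{-1}(\mu\sqrt f)'=(3-2w)r^2+2w/r$ and $\sqrt f\le r$. For $v$ vanishing near $y=0$, integration by parts gives
$$\int\mu v'^2\ge\big(\tfrac32-w\big)^2\int\mu r^2v^2.$$
Put $E=r^\beta(K+ky)^2e^{\eta_1ky}$, with $\beta=\delta+w-\frac12$ and $K$ constant. Then $|\beta|<\frac32-w$ and $|E'/E|\le|\beta|r+(2/K+\eta_1)k$. For $K$ large and $\eta$ small, the quadratic form for $v=EU$ obeys
$$\int\mu\left[v'^2+wk^2v^2-(E'/E)^2v^2\right]\ge C^{-1}\int\mu\left[v'^2+(r+k)^2v^2\right].$$
Lax–Milgram gives a solution for which the right side is at most $C\int\mu E^2S^2(r+k)^{-2}$. Now $r+k\simeq m/y$ and $\mu r^{2\beta}\simeq xy^{-2\delta-1}$. Hence $[m^2U']+[m^3U/y]\le C[myS]$. This implies Eq. (13), and $U\to0$ as $y\to0$.

*Remaining bounds.* In both cases the one-form $v=rU'dx$ satisfies, weakly on all of $\mathbb D$,
$$dv=0,\qquad{\rm div}_{\mathbb D}v+(1-2w)\langle d\log r,v\rangle=(S+wk^2U)/r=:\Psi.$$
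Equation (13) gives $[m\Psi]+[\nabla\Psi]\le C\mathcal S$. On balls of radius comparable to $1/m$, the weights vary by bounded factors. Summing the interior estimates for $d+d^*$ over such balls gives
$$[\nabla^2v]+[m\nabla v]\le C\big([\nabla\Psi]+[m\Psi]+[m^2v]\big)\le C\mathcal S.$$
We have $p=v\wedge rY_\ell$, and $dq$ has radial amplitude $kv/r$ and tangential amplitude $k^2U/r$. So $\|p\|_{2,\delta}+\|dq\|_{1,\delta}\le C(1+\ell)^2\mathcal S$.

It remains to bound $e^{\eta_1ky}k|U|$ by $C\mathcal S$. If $k\le1$, the weight is bounded, and we integrate $U'$, bounded by Lemma 1, from the end where $U$ vanishes. If $k\ge1$, then $dq$ controls $q$ on $r\le2$, and the local Sobolev bound of Lemma 1 applies there. For $r\ge2$ we integrate $dq$ outward, using $\delta>0$ and the decrease of the exponential weight. Summing the squares over $\ell$ finishes the proof. ∎

### 3.5 The exact solution

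Fix $\eta$ so that Lemmas 2 and 3 hold. We now prove Theorem 1.

*Step 1: the nonlinear map.* We claim that
$$N:\mathcal H^3_\delta\times\mathcal H^3_{3/2}\times\mathcal U\longrightarrow\mathcal H^1_\delta\times\mathcal H^1_{3/2}\times\mathcal H^1_\delta$$
is analytic and uniformly bounded on a fixed ball about $(h,\sigma,u)=0$.

The equations are affine in the top derivatives $\bar\nabla^2h$, $\bar\nabla^2\sigma$, $\bar\nabla p$ and $dq$. All other factors are multipliers or convergent power series in the multipliers $h_*+h$, $p$ and $q$. By Lemma 1, only the decay needs checking.

- In $N_1$, the fluid term carries $\hat b\,r^{-2-2w}\in\mathcal H^1_\delta$. Every other term contains $h_*$, $h$, $F$, $\Theta$, their derivatives, or the curvature of $\gamma$.
- In $N_2$, every term contains $\sigma$, $dA_0$, $\Theta A_0$ or their derivatives. Both $dA_0$ and $\Theta A_0$ are $O(\hat Qr^{-2})$.
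- In $N_3$, no term depends on $q$ alone, because a constant multiple of $H_0$ has $J=0$ on $g_0$. Every term contains $h_*+h$, $p$, $d(e^{-\nu}q)$, $\Theta$ or their derivatives.

This proves the claim.

*Step 2: contraction.* Section 3.1 and $\delta<1$ give $\|N(0)\|\le C\varepsilon$. Up to an operator of norm $O(\varepsilon+|\hat b|+|\hat Q|)$, the derivative of $N$ at zero is
$$(h,\sigma,u)\mapsto\big(\tfrac12Lh,\ -\Delta_H\sigma,\ Pu+\mathcal Ch\big),$$
where $\mathcal C$ is of first order with admissible coefficients. This triangular operator has a uniformly bounded right inverse $\mathcal I$ by Lemmas 2 and 3.

For small $\varepsilon$, $\hat b$ and $\hat Q$, the map $z\mapsto z-N(\mathcal Iz)$ is a contraction on a ball of radius $C\varepsilon$. We obtain a zero of $N$ of norm $O(\varepsilon)$, continuous in $\hat Q$.

The equation $N_2=0$ is linear in $(\hat Q,\sigma)$, and its source is $O(|\hat Q|(\varepsilon+\|h\|_{3,\delta}))$. Lemma 2 therefore also gives
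$$\|\sigma\|_{3,3/2}\le C|\hat Q|\varepsilon.\tag{15}$$

*Step 3: smoothness.* On compact sets $y$ is bounded below. Hence all angular derivatives of the unknowns lie in $W^{3,2}_{\rm loc}(\mathbb D)\subset C^{1,1/2}$. Regard Eq. (8) as a system on $\mathbb D$, treating terms with angular derivatives as sources.

Its principal part is triangular, with diagonal entries close to nonzero multiples of the Laplacian. Apply Schauder estimates to it and to its angular derivatives, first for $h$ and then for $\sigma$ and $u$. Each application raises the regularity on $\mathbb D$ by one, so the solution is smooth.

*Step 4: removal of the gauge terms.* The divergence of $N_2=0$ shows that ${\rm div}_g\sigma^\sharp\in\mathcal H^2_{3/2}$ is $g$-harmonic. By Eq. (7) and Lemma 1, the Laplacian of $g$ is a small perturbation of that of $g_0$. Lemma 2 gives ${\rm div}_g\sigma^\sharp=0$, so Maxwell's equations hold.

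Together with $N_3=0$, this makes $\mathsf T$ conserved. The Bianchi identity then gives $\nabla^\mu\nabla_\mu W+{\rm Ric}(W)=0$, with $W\in\mathcal H^2_\delta$. This operator is a small perturbation of $-(\nabla^*\nabla+3)$, so $W=0$. Thus Eq. (4) holds.

*Step 5: the Lorentzian solution.* The symmetries give $g=V^2(d\tau+i\varpi)^2+g_3$, where $V^2$, the one-form $\varpi$ and the three-metric $g_3$ are real. Since $h$ is small, $V^2>0$ for $r>1$ and $g_3$ is positive. Setting $\tau=it/\varepsilon$ gives a real Lorentzian solution of Eq. (4) with $\xi$ timelike. Also $B=R^{-2}(1+O(\varepsilon))>0$. This proves properties 4 and 5.

Near $r=1$, use Cartesian coordinates $(x^1,x^2)$ on $\mathbb D$. By rotation invariance, $g$, $A$ and $u$ are built from tensors on $S^2$ and from
$$dx^Adx^A,\qquad x^Adx^A,\qquad x^1dx^2-x^2dx^1,$$
with coefficients smooth in $x^Ax^A$. Substituting $x^2=ix^0$ gives Kruskal coordinates, in which the fields are smooth on $x^1\ge|x^0|$. The period of $\tau$ fixes the surface gravity of $\xi$ at $3/(2\varepsilon)=2\pi T$. This proves property 1.

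For $r\ge2$, the one-dimensional Sobolev inequality shows that $h$ and two of its derivatives are $O(\varepsilon r^{-\delta})$. So the curvature tends to that of AdS, and the conformal boundary is given by Eq. (5). This proves property 2 and $\Omega=a$.

Finally, Eq. (15) shows that the charge, evaluated on the bifurcation sphere, is $\hat Q(1+O(\varepsilon))/(\Xi\varepsilon^2)$. It is continuous in $\hat Q$. For small $\varepsilon_0$ it therefore takes every value with $|Q|\le\varepsilon_0\varepsilon^{-2}$. ∎

## 4. KN-ADS BLACK HOLE PROPERTIES IN KISELEV MATTER

### 4.1 Energy condition

Let $b>0$. The effective fluid satisfies the dominant energy condition everywhere, and the strong one exactly when $w\ge0$. Equation (3) gives $3(1+\omega)\rho_K=2(1+w)\rho$. The Rastall source thus satisfies the weak energy condition for $\omega>-1$, and the dominant one for $-1<\omega\le1/3$. None of these conditions depends on position or spin.

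### 4.2 Horizon structure

Write the horizon area as $\mathcal A=4\pi R_+^2/\Xi$. Property 5 gives $R_+=R_0/\varepsilon+O(1)$. The condition $f_*'(R_0)=3$ then becomes
$$4\pi T=3R_+-\frac{\Xi^2Q^2}{R_+^3}-\frac{\Xi^{1+w}b}{R_+^{1+2w}}+O(1).$$
Within the range of Theorem 1, the charge and matter terms can both be of the same order as $R_+$.

On the bifurcation sphere, the normal component of $d(\partial_\phi^\flat)$ is $4\pi T\,(a\sin^2\theta/\Xi+O(\varepsilon))$, because $h$ is $O(\varepsilon)$ in $C^1$. Its integral divided by $16\pi$ is the Komar angular momentum,
$$J_H=\frac{T\mathcal A}{6\Xi}\big(a+O(\varepsilon)\big).$$
This is nonzero for $a\ne0$ and small $\varepsilon$.

### 4.3 Ergosphere and causality

The time translation that is non-rotating at infinity is $\xi-a\partial_\phi$. On the horizon its squared norm is $a^2g_{\phi\phi}$, so an ergosphere is present whenever $a\ne0$.

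Since $\sin^2\theta\le\Delta_\theta$ and $f_*/R^2\le1+O(\varepsilon_0)$,
$$g^{tt}=\frac{\varepsilon^2}{f_*}\left(-1+\frac{a^2f_*\sin^2\theta}{R^2\Delta_\theta}+O(\varepsilon)\right)<0$$
for small $\varepsilon_0$. Thus $t$ is a time function, and the exterior has no closed causal curves.

## 5. ROTATION VELOCITY OF THE HORIZON

The condition $|\Omega|<1$ is the bound of Hawking & Reall (2000). We now show that it cannot be exceeded. The argument adapts the conserved angular momentum flux of force-free magnetospheres (Blandford & Znajek 1977; Gralla & Jacobson 2014; Wang & Ritz 2014). It uses only the matter equation.

**Theorem 2.** *Let $H$ be a string fluid with $B>0$ and $H_{\nu\sigma}J^\sigma=0$ on a black hole exterior, smooth up to a bifurcate horizon generated by $\xi$. Suppose that:*

- *$\xi$ and an axial Killing field $\partial_\phi$ commute and preserve $H$;*
- *off the axis, the exterior is connected and $\xi,\partial_\phi$ span a timelike plane;*
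- *every string sheet meets the bifurcation sphere.*

*Then $\xi$ is tangent to the sheets, and it is timelike in the exterior off the axis. Consequently $|\Omega|\le1$ if the space-time is asymptotically AdS, and $\Omega=0$ if it is asymptotically flat.*

*Proof.* If a vector field $Y$ preserves $H$, the one-form $i_YH$ is closed and annihilates the sheets. It is therefore invariant under flows along them. So it vanishes on a whole sheet if it vanishes at one point. Since $\xi=0$ on the bifurcation sphere, $i_\xi H=0$ everywhere.

At that sphere the tangent plane of a sheet is timelike and boost invariant, so it is the normal plane. Hence $i_{\partial_\phi}H\ne0$ except on the two sheets through the poles.

Take $b=1$ in $T^H$. The current $j=T^H(\partial_\phi)$ is conserved and invariant, so $i_\xi i_{\partial_\phi}i_j{\rm vol}$ is closed. With $\epsilon_\parallel$ the area form of the sheets, this one-form equals
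$$\pm(1+w)\,I\,i_{\partial_\phi}H,\qquad I=B^w\epsilon_\parallel(\xi,\partial_\phi).$$
Thus $dI\wedge i_{\partial_\phi}H=0$, and $I$ is constant on each non-polar sheet. It vanishes on the bifurcation sphere, so $I\equiv0$.

It follows that the projection of $\partial_\phi$ onto a sheet is parallel to $\xi$. If $\xi$ were null at an exterior point off the axis, then $g(\xi,\partial_\phi)$ would vanish there too. The two fields would span a degenerate plane, contrary to the hypothesis. Since $\xi$ is timelike near the horizon, it is timelike throughout by connectedness.

Near an AdS boundary, $g(\xi,\xi)$ is asymptotic to a positive multiple of $-1+\Omega^2\sin^2\chi$. In an asymptotically flat end it behaves as $-1+\Omega^2r^2\sin^2\chi$. The last claim follows. ∎

The solutions of Theorem 1 satisfy these hypotheses. In them, $H$ restricts to an area form on every sphere, so each sheet runs from the horizon to infinity.

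## 6. SUMMARY

We have proved that charged rotating AdS black holes exist in matter obeying Kiselev's equation of state exactly, in Rastall and Einstein gravity. The result covers all effective parameters $-1<w<1$, including the dark energy and dark matter cases of Xu et al. (2018). It covers every $|\Omega|<1$, and any charge and intensity at sufficiently high temperature. A string fluid attached to the horizon admits no such equilibrium with $|\Omega|>1$, and no rotating one with flat asymptotics.

The solutions are given by a convergent iteration with an explicit leading term, not in closed form. The temperature threshold depends on $w$ and $\Omega$ and has not been computed. We make no claim about small black holes, the endpoint $|\Omega|=1$, the interior, uniqueness or stability.

## REFERENCES

- Beltracchi, P., & Gondolo, P. 2021, arXiv:2104.02255
- Bhattacharyya, S., Lahiri, S., Loganayagam, R., & Minwalla, S. 2008, arXiv:0708.1770
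- Blandford, R. D., & Znajek, R. L. 1977, MNRAS, 179, 433
- Chruściel, P. T., Delay, E., & Klinger, P. 2018, arXiv:1708.04947
- de Oliveira, M. D., & Schmidt, A. G. M. 2026, arXiv:2609.04111
- Donnelly, H., & Xavier, F. 1984, Amer. J. Math., 106, 169
- Foias, C., & Temam, R. 1989, J. Funct. Anal., 87, 359
- Ghosh, S. G. 2016, arXiv:1512.05476
- Gralla, S. E., & Jacobson, T. 2014, MNRAS, 445, 2500
- Hawking, S. W., & Reall, H. S. 2000, Phys. Rev. D, 61, 024014
- Heydarzade, Y., & Darabi, F. 2017, Phys. Lett. B, 771, 365
- Ivanov, M. G. 2003, arXiv:hep-th/0312044
- Kiselev, V. V. 2003, Class. Quantum Grav., 20, 1187
- Koiso, N. 1978, Osaka J. Math., 15, 419
- Kumar, R., & Ghosh, S. G. 2018, arXiv:1711.08256
- Lee, J. M. 2006, Mem. Amer. Math. Soc., 183, no. 864
- Letelier, P. S. 1979, Phys. Rev. D, 20, 1294
- Pantig, R. C., & Övgün, A. 2026, arXiv:2607.20565
- Rastall, P. 1972, Phys. Rev. D, 6, 3357
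- Schubring, D., & Vanchurin, V. 2015, arXiv:1410.5843
- Toshmatov, B., Stuchlík, Z., & Ahmedov, B. 2017, arXiv:1512.01498
- Visser, M. 2018, Phys. Lett. B, 782, 83
- Visser, M. 2020, arXiv:1908.11058
- Wang, X., & Ritz, A. 2014, arXiv:1402.1452
- Xu, Z., Hou, X., Gong, X., & Wang, J. 2018, arXiv:1711.04542
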